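\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb}

\newcommand{\V}{\mathcal{Q}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Sup}{\mathsf{S}}
\newcommand{\yoneda}{\mathsf{y}}
\newcommand{\All}{\mathbf{All}}
\newcommand{\Inh}{\mathbf{Inh}}
\newcommand{\Flat}{\mathbf{Flat}}
\newcommand{\FSW}{\mathbf{FSW}}
\newcommand{\Idl}{\mathbf{Idl}}
\newcommand{\Dom}{\mathbf{Dom}}
\newcommand{\Cont}{\mathbf{Cont}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We extend the Hofmann--Waszkiewicz duality of quantale-enriched categories from a class of modules defined by limits to any pair of hereditary saturated classes. We then ask when its hypothesis that objects be open module determined can be dropped. For forward Cauchy ideals over a value quantale, this is possible exactly when the unit is a countable join of elements totally below it. We give equally sharp answers for flat modules over divisible completely distributive quantales, and for all hereditary classes of lower sets. Whenever these criteria fail, the category of all continuous objects has no self-duality at all.
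\end{abstract}

\title{The scope of Lawson duality for quantale-enriched categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Lawson \cite{law79} showed that passing to Scott-open filters is a self-duality of continuous dcpos. Hofmann and Waszkiewicz \cite[Theorem 3.9]{hw12} carried this over to categories enriched in a quantale $\V$, with ideals replaced by a saturated class $J$ of modules. Their theorem has two hypotheses. The class $J$ must consist of all modules that commute with some given class of limits. Moreover, the duality does not cover the whole category $\Cont(J)$ of $J$-continuous $\V$-categories, but only the objects that are \emph{open module determined}.

Our aim is to find out how much of these hypotheses is needed. Theorem~\ref{thm:duality} replaces the first by a strictly weaker one, heredity, and allows different classes on the two sides of the duality. In this form heredity is also necessary (Proposition~\ref{prop:necessary}). The second hypothesis cannot be removed in general: $\Cont(J)$ need not be equivalent to its opposite, even for posets or for ultrametric spaces. We remove it in the following cases, and show that in each of them the stated condition is necessary for $\Cont(J)$ to have any self-duality.
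\begin{itemize}
\item For forward Cauchy ideals over a value quantale, the condition is that the unit be a countable join of elements totally below it (Theorem~\ref{thm:fsw}).
\item For all classes that are defined by limits and contain the chain $\omega$, taken together, over a completely distributive quantale, the condition is that every idempotent of $\V$ be complemented. If $\V$ is divisible, the same condition decides the single class of flat modules (Theorem~\ref{thm:idem}).
\item For an arbitrary hereditary class $J$ over $\V=\two$, the condition is that $J$ contain $\omega$ or consist of finitely generated lower sets (Theorem~\ref{thm:two}).
\end{itemize}
We do not have one criterion covering every pair $(\V,J)$.

The closest earlier work is \cite{hw12}, from which we take the dual object and the formulas \eqref{eq:v} and \eqref{eq:psi}. The second hypothesis is shown there to be automatic for dcpos, for the class of all modules, and, following Antoniuk and Waszkiewicz \cite{aw11}, for forward Cauchy ideals over $([0,\infty],+)$. Lemma~\ref{lem:fine} develops their use of interpolating sequences. For posets, heredity is part of Chen's notion of a join doctrine \cite{chen}; the dichotomy according to whether a class contains $\omega$, and the device of testing this by maps into $\omega$, also appear in his paper. Presentations by idempotent relations and modules go back to \cite{vic93,stu07}. The classes of modules that we use, and continuity relative to them, are studied in \cite{fsw,ks05,vic05,hw11,lzz,lz20,lhs}.

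\section{Preliminaries}

\subsection{Quantales}
As in \cite{hw12}, $\V$ is a commutative quantale whose unit $1$ is its top element, and $\bot\neq1$. We write $uv$ for the tensor and $u\to v$ for the internal hom. An idempotent $c=c^2$ is \emph{trivial} if $c\in\{\bot,1\}$, and \emph{complemented} if $c\vee c'=1$ and $cc'=\bot$ for some $c'$. The quantale is \emph{divisible} if $u\leqslant v$ implies $u=vq$ for some $q$. Frames and continuous t-norms are divisible.

We write $u\prec v$ if every set with join $\geqslant v$ has an element $\geqslant u$. Note that $u\prec\bot$ never holds. If $\V$ is completely distributive, then $v=\bigvee\{u\mid u\prec v\}$, the relation $\prec$ interpolates, and $u\prec\bigvee S$ iff $u\prec s$ for some $s\in S$ \cite{ran53}. Put
\[D=\{e\in\V\mid e\prec1\}.\]
A \emph{value quantale} \cite{fla97} is a completely distributive quantale in which $D$ is directed. Then $\bigvee_{e\in D}e^2=1$, so
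\begin{equation}\label{eq:slack}
u\prec v\quad\text{implies}\quad u\prec ve^2\ \text{ for all sufficiently large } e\in D.
\end{equation}
We call a value quantale \emph{first countable} if $1$ is the join of a countable subset of $D$.

\subsection{$\V$-categories and modules}
A $\V$-category is a set $X$ with elements $X(x,y)\in\V$ such that $X(x,x)=1$ and $X(x,y)X(y,z)\leqslant X(x,z)$. It is \emph{separated} if $X(x,y)=X(y,x)=1$ forces $x=y$. A $\V$-functor $f\colon X\to Y$ satisfies $X(x,y)\leqslant Y(fx,fy)$, and is \emph{fully faithful} if equality holds. Preordered sets are regarded as $\V$-categories with values in $\{\bot,1\}$, and $\ast$ is the one-point poset.

We write $\V^X$ for the $\V$-category of $\V$-functors $X\to\V$, with structure $[\alpha,\beta]=\bigwedge_x(\alpha(x)\to\beta(x))$, and $\widehat X=\V^{X^\op}$. The elements of both are called \emph{modules}. The Yoneda embeddings $\yoneda x=X(-,x)$ and $\lambda x=X(x,-)$ satisfy $[\yoneda x,\psi]=\psi(x)$ and $[\lambda x,\alpha]=\alpha(x)$. For $\psi\in\widehat X$, $\alpha\in\V^X$ and $f\colon X\to Y$ we put
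\[\pair\psi\alpha=\bigvee_x\psi(x)\alpha(x),\qquad f_!\psi=\bigvee_x\psi(x)\,Y(-,fx)\in\widehat Y.\]
Then $(gf)_!=g_!f_!$ and $\pair{f_!\psi}{\gamma}=\pair{\psi}{\gamma f}$. If $f$ is fully faithful, then $(f_!\psi)f=\psi$.

\subsection{Hereditary classes}
A \emph{saturated class} $J$ assigns to each $X$ a subset $JX\subseteq\widehat X$ containing all $\yoneda x$, such that $\bigvee_i\psi(i)h(i)\in JX$ for all $\psi\in JI$ and all $\V$-functors $h\colon I\to JX$. In particular $f_!$ maps $JX$ into $JY$. We say that $J$ \emph{contains} a poset $P$ if the constant module $1$ belongs to $JP$.

\begin{definition}
A class $J$ is \emph{hereditary} if it is saturated and, for every fully faithful $f\colon A\to B$ and every $\psi\in\widehat A$, $f_!\psi\in JB$ implies $\psi\in JA$.
\end{definition}

We mostly use this in the following form. If $f\colon A\to C$ and $g\colon B\to C$ are fully faithful and $f_!\psi=g_!\chi$, then $\psi\in JA$ iff $\chi\in JB$. Note also that if a hereditary class contains the constant module $\bot$ on one $\V$-category, then it does so on the empty one, and hence on all.

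\begin{example}\label{ex:limits}
For a class $\Phi$ of limit weights, let $J_\Phi X$ consist of those $\psi$ for which $\pair\psi-\colon\V^X\to\V$ preserves $\Phi$-weighted limits. These are the saturated classes to which the theorem of \cite{hw12} applies, and we call them \emph{limit-defined}. They are hereditary. Indeed, for fully faithful $f\colon A\to B$, restriction $\V^B\to\V^A$ has the right adjoint $\rho\alpha(b)=[B(b,f-),\alpha]$, and $(\rho\alpha)f=\alpha$. Hence $\pair\psi-=\pair{f_!\psi}{\rho-}$, and $\rho$ preserves all weighted limits.

Taking no limits gives the class $\All$ of all modules. The empty meet gives the class $\Inh$ of \emph{inhabited} modules, those with $\bigvee_x\psi(x)=1$. Finite meets give the class $\Flat$ of \emph{flat} modules. If $\V$ is completely distributive, all three contain $\omega$.
\end{example}

\begin{example}\label{ex:fsw}
Let $\V$ be a value quantale. An inhabited $\psi\in\widehat X$ is a \emph{forward Cauchy ideal}, or \emph{$\FSW$-ideal} \cite{fsw}, if
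\begin{equation}\label{eq:fsw}
\begin{gathered}
\text{whenever $u_k\prec\psi(x_k)$ for $k=1,2$ and $d\in D$,}\\
\text{there is $z$ with $d\prec\psi(z)$ and $u_k\prec X(x_k,z)$ for $k=1,2$.}
\end{gathered}
\end{equation}
It follows that, for $\alpha_1,\alpha_2\in\V^X$,
\begin{equation}\label{eq:fsw2}
\text{if $u_k\prec\pair\psi{\alpha_k}$ and $d\in D$, there is $z$ with $d\prec\psi(z)$ and $u_k\prec\alpha_k(z)$.}
\end{equation}
To see this, choose $x_k$ and $v_k\prec\psi(x_k)$ with $u_k\prec v_k\alpha_k(x_k)$, and apply \eqref{eq:fsw} to the $v_k$.

The class $\FSW$ clearly contains $\omega$ and all $\yoneda x$. We recall why it is saturated. Let $\chi=\bigvee_i\psi(i)h(i)$ with $\psi$ and all $h(i)$ in $\FSW$; this module is inhabited. Given $u_k\prec\chi(x_k)$ and $d\in D$, take $e\in D$ with $d\prec e^2$. By \eqref{eq:fsw2} there is $i$ with $e\prec\psi(i)$ and $u_k\prec h(i)(x_k)$. Now apply \eqref{eq:fsw} to $h(i)$ and $e$.

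It is also hereditary. Let $f\colon A\to B$ be fully faithful and $f_!\psi\in\FSW(B)$, so that $\psi$ is inhabited. Given $u_k\prec\psi(a_k)$ and $d\in D$, choose $u_k\prec v_k\prec\psi(a_k)$ and then $e\geqslant d$ in $D$ with $u_k\prec v_ke$. There is $b$ with $e\prec f_!\psi(b)$ and $v_k\prec B(fa_k,b)$, and then $a$ with $e\prec\psi(a)B(b,fa)$. Hence $d\prec\psi(a)$ and $u_k\prec v_ke\leqslant A(a_k,a)$.
\end{example}

\subsection{$J$-continuous $\V$-categories and bases}
Let $J$ be saturated. We call $X$ \emph{$J$-continuous} if it is separated and there are adjunctions $\Downarrow\,\dashv\Sup\dashv\yoneda\colon X\to JX$. Thus $J$-cocompleteness is part of the definition. The \emph{way-below module} is $w(x,y)=(\Downarrow y)(x)$. Since $\yoneda$ is fully faithful, so is $\Downarrow$, and as a left adjoint $\Downarrow$ preserves colimits. This gives the familiar rules \cite{hw11}
\[w\leqslant X,\quad \Sup w(-,y)=y,\quad [w(-,x),w(-,y)]=X(x,y),\quad w(x,\Sup\psi)=\pair{\psi}{w(x,-)}.\]

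A \emph{basis} $(B,w)$ is a $\V$-category $B$ with a map $w\colon B\times B\to\V$ such that
\[w(-,b)\in\widehat B,\qquad w(a,-)\in\V^B,\qquad w\leqslant B,\qquad w(a,b)=\bigvee_z w(a,z)w(z,b).\]
It is a \emph{$J$-basis} if all $w(-,b)$ lie in $JB$. Modules $\psi\in\widehat B$ and $\alpha\in\V^B$ are \emph{round} if, respectively,
\[\psi(a)=\bigvee_bw(a,b)\psi(b),\qquad \alpha(b)=\bigvee_a\alpha(a)w(a,b).\]
In both equations the inequality $\geqslant$ is automatic. By the rules above, a $J$-continuous $X$ with its way-below module is a $J$-basis. Moreover $\alpha\in\V^X$ is round iff it is \emph{$J$-cocontinuous}, that is, $\alpha(\Sup\psi)=\pair\psi\alpha$ for all $\psi\in JX$.

\subsection{Open modules}
Let $K$ be a second saturated class. The \emph{$K$-open modules} of a basis $(B,w)$ are the round members of $K(B^\op)$. They form a full subcategory $F_KB$ of $\V^B$.

\begin{definition}
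A basis $(B,w)$ is \emph{$K$-determined} if, for all $x,y\in B$,
\begin{equation}\label{eq:det}
w(x,y)=\bigvee_{\alpha\in F_KB}[\alpha,\lambda x]\,\alpha(y).
\end{equation}
\end{definition}

Only $\leqslant$ needs checking, because $[\alpha,\lambda x]\alpha(y)=\bigvee_z[\alpha,\lambda x]\alpha(z)w(z,y)\leqslant w(x,y)$. We apply these notions to a $J$-continuous $\V$-category through its way-below module. For $K=J$ they become the open modules and the open module determined $\V$-categories of \cite{hw12}.

\begin{lemma}\label{lem:basis}
Let $(B,w)$ be a $J$-basis, let $RB\subseteq JB$ consist of the round modules, and put $\iota b=w(-,b)\in RB$. Then $RB$ is $J$-continuous. If $K$ is hereditary, then $\alpha\mapsto\pair-\alpha$ is an isomorphism $F_KB\to F_K(RB)$ with inverse $\mathcal A\mapsto\mathcal A\iota$.
\end{lemma}

\begin{proof}
The subcategory $RB$ is closed in $\widehat B$ under $J$-colimits, so it is $J$-cocomplete with $\Sup\Psi=\bigvee_\psi\Psi(\psi)\psi$. For $\psi\in RB$ we have $\iota_!\psi\in J(RB)$ and $\Sup\iota_!\psi=\bigvee_b\psi(b)\iota b=\psi$. Since $\psi(b)\leqslant[\iota b,\psi]$, every $\Psi\in J(RB)$ satisfies
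\[(\iota_!\Sup\Psi)(\chi)=\bigvee_{\psi,b}\Psi(\psi)\psi(b)[\chi,\iota b]\leqslant\bigvee_\psi\Psi(\psi)[\chi,\psi]=\Psi(\chi).\]
Hence $\iota_!\dashv\Sup$.

If $\alpha$ is round, then $\mathcal A=\pair-\alpha$ is $J$-cocontinuous and $\mathcal A\iota=\alpha$. Conversely, a $J$-cocontinuous $\mathcal A$ satisfies $\mathcal A(\psi)=\mathcal A(\Sup\iota_!\psi)=\pair\psi{\mathcal A\iota}$, and the case $\psi=\iota b$ shows that $\mathcal A\iota$ is round.

Finally, extend $\alpha$ and $\mathcal A$ along the embeddings of $B^\op$ and $(RB)^\op$ in $\widehat B^{\,\op}$. The results send $\chi\in\widehat B$ to $\pair\chi\alpha$ and to $\bigvee_{\psi\in RB}\pair\psi\alpha[\psi,\chi]$. The second value is at most the first, and the terms with $\psi=\iota b$ give equality. By heredity, $\alpha$ lies in $K$ iff $\mathcal A$ does.
\end{proof}

\section{The duality}

In the next three lemmata, $J$ and $K$ are hereditary, $X$ is $J$-continuous and $K$-determined, $Y=F_KX$, and $j\colon Y\to\V^X$ is the inclusion. The idea is that $X^\op$ and $Y$ are both full subcategories of $\V^X$, so heredity lets us move modules from one to the other.

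\begin{lemma}\label{lem:Y}
$Y$ is $K$-continuous, with way-below module
\begin{equation}\label{eq:v}
v(\beta,\alpha)=\bigvee_{x\in X}\alpha(x)[\beta,\lambda x].
\end{equation}
\end{lemma}

\begin{proof}
As $Y$ is closed in $\V^X$ under $K$-colimits, it is $K$-cocomplete with $\Sup\Psi=\bigvee_\beta\Psi(\beta)\beta$. For $\alpha\in Y$, roundness and \eqref{eq:det} give
\begin{equation}\label{eq:approx}
\alpha(y)=\bigvee_{x\in X,\,\beta\in Y}\alpha(x)[\beta,\lambda x]\beta(y)=\bigvee_{\beta\in Y}v(\beta,\alpha)\beta(y).
\end{equation}
We claim that $j_!v(-,\alpha)=\lambda_!\alpha$, that is,
\[\bigvee_{\beta\in Y}v(\beta,\alpha)[\gamma,\beta]=\bigvee_{y\in X}\alpha(y)[\gamma,\lambda y]\qquad(\gamma\in\V^X).\]
The inequality $\leqslant$ is immediate from \eqref{eq:v}. The other follows from \eqref{eq:approx} and $\beta(y)[\gamma,\lambda y]\leqslant[\gamma,\beta]$. Since $\alpha\in K(X^\op)$, heredity gives $v(-,\alpha)\in KY$.

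By \eqref{eq:approx}, $\Sup v(-,\alpha)=\alpha$. For $\Psi\in KY$,
\[v(\beta,\Sup\Psi)=\bigvee_{x,\alpha}\Psi(\alpha)\alpha(x)[\beta,\lambda x]\leqslant\bigvee_\alpha\Psi(\alpha)[\beta,\alpha]=\Psi(\beta).\]
So the $\V$-functor $\alpha\mapsto v(-,\alpha)$ is left adjoint to $\Sup$.
\end{proof}

For a round $\mathcal A\in\V^Y$ define $\psi_{\mathcal A}\in\widehat X$ by
\begin{equation}\label{eq:psi}
\psi_{\mathcal A}(x)=\bigvee_{\beta\in Y}\mathcal A(\beta)[\beta,\lambda x].
\end{equation}

\begin{lemma}\label{lem:psi}
We have $\mathcal A(\alpha)=\pair{\psi_{\mathcal A}}\alpha$ for all $\alpha\in Y$. Moreover, $\mathcal A\in J(Y^\op)$ iff $\psi_{\mathcal A}\in JX$.
\end{lemma}

\begin{proof}
First, $\pair{\psi_{\mathcal A}}\alpha=\bigvee_\beta\mathcal A(\beta)v(\beta,\alpha)=\mathcal A(\alpha)$. Next, extend $\psi_{\mathcal A}$ and $\mathcal A$ along the embeddings of $X$ and $Y^\op$ in $(\V^X)^\op$. The results send $\gamma$ to
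\[\pair{\psi_{\mathcal A}}\gamma\qquad\text{and}\qquad\bigvee_{\alpha\in Y}\mathcal A(\alpha)[\alpha,\gamma].\]
The first is at most the second because $[\beta,\lambda x]\gamma(x)\leqslant[\beta,\gamma]$. The second is at most the first because $\pair{\psi_{\mathcal A}}\alpha[\alpha,\gamma]\leqslant\pair{\psi_{\mathcal A}}\gamma$. Now use heredity of $J$.
\end{proof}

\begin{lemma}\label{lem:eta}
Put $\ev_x(\alpha)=\alpha(x)$. Then $\eta_X\colon x\mapsto\ev_x$ is an isomorphism $X\to F_JY$, and $Y$ is $J$-determined.
\end{lemma}

\begin{proof}
The module $\ev_x$ is round by \eqref{eq:approx}, and $\psi_{\ev_x}=w(-,x)\in JX$ by \eqref{eq:det}. So $\ev_x\in F_JY$ by Lemma~\ref{lem:psi}. The map $\eta_X$ is fully faithful, since
\[X(x,y)\leqslant[\ev_x,\ev_y]\leqslant[\psi_{\ev_x},\psi_{\ev_y}]=X(x,y).\]
It is surjective: if $\mathcal A\in F_JY$, then $\psi_{\mathcal A}\in JX$ and $\mathcal A(\alpha)=\pair{\psi_{\mathcal A}}\alpha=\alpha(\Sup\psi_{\mathcal A})$. As $X$ is separated, $\eta_X$ is an isomorphism. Finally $[\beta,\lambda x]\leqslant[\ev_x,Y(\beta,-)]$, so \eqref{eq:v} gives $v(\beta,\alpha)\leqslant\bigvee_x[\ev_x,Y(\beta,-)]\,\ev_x(\alpha)$.
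\end{proof}

Let $\Dom(J,K)$ be the category of $K$-determined $J$-continuous $\V$-categories. Its morphisms are the $\V$-functors $f\colon X\to X'$ that \emph{reflect $K$-open modules}, meaning that $\alpha f\in F_KX$ for all $\alpha\in F_KX'$. For such $f$ put $F_Kf(\alpha)=\alpha f$.

\begin{theorem}[The Duality Theorem]\label{thm:duality}
For all hereditary classes $J$ and $K$,
\[F_K\colon\Dom(J,K)^\op\to\Dom(K,J)\]
is an equivalence with pseudo-inverse $F_J$. In particular $\Dom(J,J)$ is self-dual.
\end{theorem}

\begin{proof}
By the lemmata, $F_KX$ is an object of $\Dom(K,J)$ and its $J$-open modules are exactly the $\ev_x$. The equation $\ev_x\circ F_Kf=\ev_{fx}$ shows both that $F_Kf$ is a morphism and that the isomorphism $\eta\colon\mathrm{id}\to F_JF_K$ is natural. The same holds with $J$ and $K$ exchanged.
\end{proof}

The theorem of \cite{hw12} is the case $J=K=J_\Phi$. Section~\ref{sec:ultra} shows that $\FSW$ need not be limit-defined. We now show that heredity is forced. Note that every $J$-continuous $X$ is $\All$-determined, since $w(x,-)$ is round.

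\begin{proposition}\label{prop:necessary}
A saturated class $J$ is hereditary iff evaluation is an isomorphism $X\to F_JF_\All X$ for every $J$-continuous $X$.
\end{proposition}

\begin{proof}
One direction is Lemma~\ref{lem:eta}. For the other, let $f\colon A\to B$ be fully faithful and $f_!\psi\in JB$. By Lemma~\ref{lem:basis} with $w=A$, the $\V$-category $X=JA$ is $J$-continuous and $F_\All X\cong\V^A$. Under this isomorphism $\ev_\chi=\pair\chi-$. Define $g\colon B\to(\V^A)^\op$ by $gb=B(b,f-)$. Then $gf=\lambda$, so the cocontinuous module $\pair\psi-=g_!f_!\psi$ belongs to $J((\V^A)^\op)$. Thus it equals $\pair\chi-$ for some $\chi\in JA$. Evaluating at each $\lambda a$ gives $\psi=\chi$.
\end{proof}

\begin{example}
Saturation alone does not suffice even when $J=K$. Over $\two$, the ideals that have an upper bound form a saturated class $J$. The chain $X=[0,1]$ is $J$-continuous and $J$-determined, and $F_JX$ consists of all its Scott-open filters. The upper set $\ev_1$ is the whole of $F_JX$, which has no least element. So $\ev_1\notin F_JF_JX$. On the other hand, an individual class that is not hereditary may still have a duality; see the formal balls of \cite[\S4.5]{hw12}.
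\end{example}

\section{The unrestricted duality}

Let $\Cont(J)$ be the category of \emph{all} $J$-continuous $\V$-categories, with the $\V$-functors that reflect $J$-open modules. We say that $J$ \emph{has enough open modules} if $\Cont(J)=\Dom(J,J)$. For hereditary $J$, the functor $F_J$ is then a self-duality of $\Cont(J)$. When we say that $\Cont(J)$ is \emph{self-dual}, we mean only that some functor makes it equivalent to its opposite.

\subsection{Constructing open modules}

\begin{lemma}\label{lem:seq}
Let $(B,w)$ be a basis, and let $y_n\in B$ and $u_n\in\V$ satisfy $u_n\leqslant u_{n+1}w(y_{n+1},y_n)$ for all $n$. Then the modules $h(n)=u_n\lambda y_n$ increase, and their join $\alpha$ is round. If $\bigvee_nu_n=1$, then $\alpha$ is $K$-open for every hereditary $K$ containing $\omega$.
\end{lemma}

\begin{proof}
We have $u_nB(y_n,z)\leqslant u_{n+1}w(y_{n+1},z)$. The right side is at most $h(n+1)(z)$, and also at most $\alpha(y_{n+1})w(y_{n+1},z)$. This proves the first statement.

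Now $h$ is a $\V$-functor $\omega\to\V^B$, so $h_!1=\bigvee_n[-,h(n)]$ lies in $K(\V^B)$. By heredity it suffices to show that it equals $\lambda_!\alpha=\bigvee_nu_n[-,\lambda y_n]$. Clearly $\lambda_!\alpha\leqslant h_!1$. For $m\geqslant n$ we have $h(n)\leqslant\lambda y_m$, hence $u_m[-,h(n)]\leqslant\lambda_!\alpha$. The $u_m$ increase to $1$, so $[-,h(n)]\leqslant\lambda_!\alpha$.
\end{proof}

Interpolation alone does not make the $u_n$ tend to $1$. The following property does. Call a basis $(B,w)$ over a value quantale \emph{fine} if, whenever $u\prec w(x,y)$ and $e\in D$, there are $x',y'\in B$ with
\[e\prec w(x',y')\qquad\text{and}\qquad u\leqslant B(x,x')\,w(y',y).\]

\begin{lemma}\label{lem:fine}
Over a first countable value quantale, a fine basis is $K$-determined for every hereditary $K$ containing $\omega$.
\end{lemma}

\begin{proof}
Let $1=\bigvee_ne_n$ with $e_n\in D$, and let $u_0\prec w(x_0,y_0)$. We construct $u_n\prec w(x_n,y_n)$ such that $u_{n+1}\geqslant e_n$ and
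\begin{equation}\label{eq:step}
u_n\leqslant B(x_n,x_{n+1})\,u_{n+1}^2\,w(y_{n+1},y_n).
\end{equation}
Given stage $n$, interpolate $u_n\prec u\prec w(x_n,y_n)$. By \eqref{eq:slack} choose $u_{n+1}\geqslant e_n$ in $D$ with $u_n\leqslant uu_{n+1}^2$. Fineness, applied to $u$ and $e=u_{n+1}$, gives $x_{n+1}$ and $y_{n+1}$.

By Lemma~\ref{lem:seq}, $\alpha=\bigvee_{n\geqslant1}u_n\lambda y_n$ is $K$-open. Clearly $\alpha(y_0)\geqslant u_1w(y_1,y_0)$. Fix $n\geqslant1$. We have $u_n\leqslant B(x_n,y_n)$, and downward induction with \eqref{eq:step} gives $u_k\leqslant B(x_k,y_n)$ for all $k\leqslant n$. Hence $B(x_0,x_1)u_1\leqslant B(x_0,y_n)$ for all $n\geqslant 1$, and so $B(x_0,x_1)u_1\leqslant[\alpha,\lambda x_0]$. Now \eqref{eq:step} for $n=0$ yields $u_0\leqslant[\alpha,\lambda x_0]\alpha(y_0)$.
\end{proof}

\begin{lemma}\label{lem:fswfine}
Over a value quantale, every $\FSW$-basis is fine.
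\end{lemma}

\begin{proof}
Let $u\prec w(x,y)$ and $e\in D$. Choose $u\prec u'\prec w(x,y)$ and $d\in D$ with $u\leqslant u'd$. Since $w(x,y)=\pair{w(-,y)}{w(x,-)}$, property \eqref{eq:fsw2} gives $y'$ with $d\prec w(y',y)$ and $u'\prec w(x,y')$. Then \eqref{eq:fsw} for $w(-,y')$ gives $x'$ with $e\prec w(x',y')$ and $u'\prec B(x,x')$.
\end{proof}

If $\V$ is completely distributive, then for each $b$ there is a least element $b^\sim$ with $b\vee b^\sim=1$. It is idempotent, because $b\vee(b^\sim)^2\geqslant(b\vee b^\sim)^2=1$.

\begin{lemma}\label{lem:arch}
Let $\V$ be completely distributive with only trivial idempotents. Then $\V$ is a first countable value quantale, and every basis over $\V$ is fine.
\end{lemma}

\begin{proof}
If $b\neq1$, then $b^\sim\neq\bot$, so $b^\sim=1$. Thus $a\vee b=1$ forces $a=1$ or $b=1$. For $e\in D$ the element $m(e)=\bigvee\{q\mid e\not\leqslant q\}$ is not $1$. Given $e,e'\in D$, some $e''\in D$ is therefore not below $m(e)\vee m(e')$, and then $e''\geqslant e,e'$. So $D$ is directed. Choose $e_0\neq\bot$ in $D$, and $e_{n+1}\in D$ with $e_n\leqslant e_{n+1}^2$. Then $\bigvee_ne_n$ is idempotent, hence equal to $1$.

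Now let $u\prec w(x,y)$ in a basis. Call $a\in\V$ \emph{admissible} if there are $x',y'$ with
\[a\prec w(x',y')\qquad\text{and}\qquad u\prec w(x,x')\,a\,w(y',y).\]
Admissible elements exist because $w$ is idempotent, and they differ from $\bot$. Let $a$ be admissible, as witnessed by $(x',y')$. By idempotency there are $z$, $b\prec w(x',z)$ and $b'\prec w(z,y')$ with $a\leqslant bb'$. Then
\[w(x,x')\,b\,w(z,y)\geqslant w(x,x')\,bb'\,w(y',y)\succ u,\]
so $(x',z)$ witnesses that $b$ is admissible. In the same way $(z,y')$ witnesses that $b'$ is. Thus the join $\tau$ of the admissible elements satisfies $\bot\neq\tau\leqslant\tau^2$, and so $\tau=1$. Every $e\in D$ therefore lies below an admissible element, whose witnesses are as required for fineness.
\end{proof}

Lemmata \ref{lem:fine} and \ref{lem:arch} give a duality with no condition on the objects.

\begin{theorem}\label{thm:arch}
Let $\V$ be completely distributive with only trivial idempotents, and let $J$ and $K$ be hereditary classes containing $\omega$. Then the duality of Theorem~\ref{thm:duality} holds between all $J$-continuous and all $K$-continuous $\V$-categories.\qed
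\end{theorem}

\subsection{Obstructions}

All our negative results use the following test. Its first hypothesis says that $J\ast$ has a least element, and so holds if $J\subseteq\Inh$ or $\V=\two$.

\begin{lemma}\label{lem:test}
Suppose that $\ast$ is $J$-continuous, and that every nonempty object of $\Cont(J)$ is the domain of two distinct parallel morphisms. Then $\Cont(J)$ is not self-dual.
\end{lemma}

\begin{proof}
Let $\Theta$ be a dual equivalence. Each object has at most one morphism to $\ast$. So $\Theta\ast$ has at most one morphism to each object, and must be empty. There are two distinct morphisms $\ast\to Z$ for some $Z$, and then $Z\not\cong\ast$. They yield a morphism $\Theta Z\to\Theta\ast$, so $\Theta Z$ is empty as well. Hence $Z\cong\ast$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:idem}
Let $\V$ be completely distributive with an idempotent that is not complemented. Then $\Cont(\Inh)$ is not self-dual. If $\V$ is divisible, neither is $\Cont(\Flat)$.
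\end{lemma}

\begin{proof}
Let $b$ be such an idempotent. Then $c=bb^\sim$ is an idempotent other than $\bot$. If $a\vee c=1$, then $a\vee b=1$, so $a\geqslant b^\sim\geqslant c$. Thus
\begin{equation}\label{eq:small}
a\vee c=1\quad\text{implies}\quad a=1.
\end{equation}
In the divisible case we also have $ca=c\wedge a$ for all $a$: writing $c\wedge a=cq$ gives $c\wedge a=c(c\wedge a)\leqslant ca$.

Let $J$ be the class in question, and let $X$ be nonempty and $J$-continuous, with way-below module $w$. On $B=X\times\{0,1\}$ let $B((x,i),(y,j))$ be $X(x,y)$ if $i\leqslant j$, and $\bot$ otherwise. Put
\[w'((x,i),(y,j))=m_{ij}\,w(x,y),\qquad m_{00}=m_{01}=1,\quad m_{11}=c,\quad m_{10}=\bot.\]
The matrix $(m_{ij})$ is idempotent, and $(B,w')$ is a basis. A module $\alpha\in\V^B$ is a pair $\alpha_0\leqslant\alpha_1$ in $\V^X$. With $\psi=w(-,y)$ we have
\begin{equation}\label{eq:columns}
\pair{w'(-,(y,0))}\alpha=\pair\psi{\alpha_0},\qquad \pair{w'(-,(y,1))}\alpha=\pair\psi{\alpha_0}\vee c\pair\psi{\alpha_1}.
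\end{equation}
In the divisible case the last expression equals $(\pair\psi{\alpha_0}\vee c)\wedge\pair\psi{\alpha_1}$. Hence $(B,w')$ is a $J$-basis in both cases.

Define $f_0,f_1\colon X\to RB$ by $f_i(y)=w'(-,(y,i))$. They are distinct, since on $X\times\{1\}$ the join of $f_0(y)$ is $\bot$ and that of $f_1(y)$ is $c$. By Lemma~\ref{lem:basis}, they are morphisms provided that $\alpha_0,\alpha_1\in F_JX$ for every $\alpha\in F_JB$.

For such $\alpha$, the two values in \eqref{eq:columns} are $\alpha_0(y)$ and $\alpha_1(y)$. So $\alpha_0$ and $\alpha_1$ are round, and $\alpha_1\leqslant\alpha_0\vee c$. Since $\alpha$ is inhabited, so is $\alpha_1$, and then so is $\alpha_0$ by \eqref{eq:small}. If $\alpha$ is flat, then $\pair\chi{\alpha_0}=\pair{(\chi,\bot)}\alpha$ and $\pair\chi{\alpha_1}=\pair{(\chi,\chi)}\alpha$ also preserve binary meets in $\chi\in\widehat X$. Now apply Lemma~\ref{lem:test}.
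\end{proof}

The other two obstructions come from the Kleene--Brouwer order. Let $P$ be a nonempty poset without maximal elements, and let $T$ be the set of finite sequences $r=(r_0,\dots,r_{|r|-1})$ in $P$. For $r,s\in T$, let $k$ be the length of their longest common initial segment. Put $r<s$ if $|r|>k$ and either $|s|=k$ or $r_k<s_k$. In that case let $\ell(r,s)=r_k$. We write $sp$ for $s$ followed by $p\in P$. Comparing the lengths of the common initial segments gives:
\begin{enumerate}
\item[(T1)] If $r<s<t$, then $r<t$ and $\ell(r,t)\in\{\ell(r,s),\ell(s,t)\}$.
\item[(T2)] The map $p\mapsto sp$ is monotone, and $sp<s$ with $\ell(sp,s)=p$. If $r<s$ and $p>\ell(r,s)$, then $r<sp$ and $\ell(r,sp)=\ell(r,s)$.
\end{enumerate}

\begin{lemma}\label{lem:uncountable}
If $\V$ is a value quantale that is not first countable, then $\Cont(\FSW)$ is not self-dual.
\end{lemma}

\begin{proof}
The directed set $D$ has no greatest element, so we may take $P=D$. Let $w(r,s)=\ell(r,s)$ if $r<s$, and $\bot$ otherwise. Let $T(r,s)=w(r,s)$ for $r\neq s$, and $T(r,r)=1$. By (T1), $w$ is transitive and $T$ is a $\V$-category. By (T2), for $r<s$ and all large $p\in D$ we have $w(r,sp)=w(r,s)$ and $w(sp,s)=p$. Hence $w$ is idempotent, and $w(-,s)$ is an $\FSW$-ideal, with $z=sp$ in \eqref{eq:fsw}. So $(T,w)$ is an $\FSW$-basis.

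We show that it has no $\FSW$-open module. Suppose that $\alpha$ is one. For $d\in D$ the set $U_d=\{r\mid d\prec\alpha(r)\}$ is nonempty.

\emph{Claim. If all members of $U_d$ extend $s$, then there are $d',e\in D$ such that all members of $U_{d'}$ extend $se$.}

Let $n=|s|$. By roundness some $t\in U_d$ is strictly below another member of $U_d$, so $t_n$ is defined. Choose $d'\geqslant d$ in $D$ with $d'\not\leqslant t_n$. Observe that
\begin{equation}\label{eq:entry}
\text{if $z,r\in U_{d'}$,\ \ $z_n\leqslant t_n$\ \ and\ \ $d'\prec T(z,r)$,\quad then $r_n$ is defined and equals $z_n$.}
\end{equation}
Otherwise $s$ would be the longest common initial segment of $z$ and $r$, and $d'\leqslant T(z,r)\leqslant z_n\leqslant t_n$.

Let $r\in U_{d'}$. Applying \eqref{eq:fsw} in $T^\op$ to $r$ and $t$, we get $z\in U_{d'}$ with $d'\prec T(z,r)$ and $d\prec T(z,t)$. The latter forces $z\leqslant t$, so $z_n\leqslant t_n$. By \eqref{eq:entry}, $r_n\leqslant t_n$. This holds for every member of $U_{d'}$. Applying \eqref{eq:fsw} to any two members, and using \eqref{eq:entry} again, we see that their $n$-th entries agree. This proves the claim.

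Starting from the empty sequence, we obtain $e_n,d_n\in D$ such that all members of $U_{d_n}$ extend $(e_0,\dots,e_n)$. Let $u\prec\alpha(r)$. By \eqref{eq:fsw} there is $z\in U_{d_{|r|}}$ with $u\prec T(z,r)$. As $z$ is longer than $r$, we have $z<r$ and $u\leqslant\ell(z,r)=e_k$ for some $k\leqslant|r|$. Hence $1=\bigvee_r\alpha(r)\leqslant\bigvee_ke_k$, contrary to our assumption on $\V$.

By Lemma~\ref{lem:basis}, the $\FSW$-continuous $\V$-category $RT$ has no $\FSW$-open module. So every constant map into it is a morphism. It has two distinct points, $w(-,s)$ and $w(-,sp)$ for $p\neq\bot$, and Lemma~\ref{lem:test} applies.
\end{proof}

\begin{lemma}\label{lem:posets}
Let $\V=\two$, and let $J$ be a hereditary class that does not contain $\omega$. If some lower set in $J$ is not finitely generated, then $\Cont(J)$ is not self-dual.
\end{lemma}

\begin{proof}
We use two facts. By heredity, $J$ contains every cofinal subposet of a lower set in $J$. By saturation, if $J$ contains $C$ and there is a monotone map $C\to C'$ with cofinal image, then $J$ contains $C'$.

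Let $\psi$ be a lower set in $J$ that is not finitely generated. Well-order $\psi$, and keep the elements that lie below no earlier element. They form a well-founded cofinal poset $C$, which $J$ contains. The set $M$ of maximal elements of $C$ is finite. Otherwise, sending distinct $m_n\in M$ to $n$ and everything else to $0$ would put $\omega$ in $J$. Hence $P=C\setminus{\downarrow}M$ is nonempty, well-founded and without maximal elements. Collapsing ${\downarrow}M$ to a new least element gives a monotone map $C\to P_\bot$ with cofinal image, and $P$ is cofinal in $P_\bot$. So $J$ contains $P$.

Form the poset $T$ from $P$, and take $<$ for $w$. By (T2) the relation $<$ interpolates, and $\{r\mid r<s\}$ is generated by the image of $p\mapsto sp$. So $(T,<)$ is a $J$-basis.

Suppose that $\alpha\subseteq T$ is a nonempty $J$-open module. Being round, it has no minimal element. For $r\in\alpha$, let $g(r)$ be the least length of an element of $\alpha$ below $r$. Then $g\colon\alpha^\op\to\omega$ is monotone and $J$ contains $\alpha^\op$, so $g$ is bounded by some $n$. The sequences of length at most $n$ form a well-founded subset $T_n$ of $T$, since along a descending chain their entries stabilise one position after another. Every element of $\alpha$ lies above an element of $\alpha\cap T_n$. So a minimal element of $\alpha\cap T_n$ is minimal in $\alpha$, a contradiction.

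By Lemma~\ref{lem:basis}, the only possible $J$-open module of $RT$ is the empty one. If it is $J$-open on $RT$, it is so on every object. Hence every constant map into $RT$ is a morphism. Since $w(-,s)\neq w(-,sp)$, Lemma~\ref{lem:test} applies.
\end{proof}

\subsection{The criteria}

\begin{theorem}\label{thm:fsw}
For a value quantale $\V$ the following are equivalent:
\begin{enumerate}
\item $\V$ is first countable;
\item $\FSW$ has enough open modules;
\item $\Cont(\FSW)$ is self-dual.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmata \ref{lem:fine} and \ref{lem:fswfine} give (1)$\Rightarrow$(2). Theorem~\ref{thm:duality} and Example~\ref{ex:fsw} give (2)$\Rightarrow$(3). Lemma~\ref{lem:uncountable} gives (3)$\Rightarrow$(1).
\end{proof}

\begin{theorem}\label{thm:idem}
For a completely distributive quantale $\V$ the following are equivalent:
\begin{enumerate}
\item every idempotent of $\V$ is complemented;
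\item every limit-defined class containing $\omega$ has enough open modules;
\item $\Cont(J)$ is self-dual for every limit-defined class $J$ containing $\omega$.
\end{enumerate}
If $\V$ is divisible, they are also equivalent to the self-duality of $\Cont(\Flat)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:duality} and Lemma~\ref{lem:idem}, only (1)$\Rightarrow$(2) remains. We first decompose $\V$. Joins, products and complements of idempotents are idempotent. Let $\bot\neq u\prec1$, let $m$ be the largest idempotent with $um=\bot$, and let $c$ be its complement. Then $u=uc\leqslant c$. Let $b\leqslant c$ be idempotent, with complement $b'$. If $u\leqslant b'$, then $b\leqslant m$, so $b=b^2\leqslant cm=\bot$. Otherwise $u\leqslant b$, so $b'\leqslant m$ and $c=cb\leqslant b$. Thus $c$ is minimal among the idempotents other than $\bot$.

These minimal idempotents $c_i$ therefore have join $1$, and $c_ic_j=\bot$ for $i\neq j$. So $q\mapsto(c_iq)_i$ is an isomorphism $\V\cong\prod_i\V_i$, where $\V_i={\downarrow}c_i$ is completely distributive with only trivial idempotents.

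A $\V$-category $X$ is now a family of $\V_i$-categories $X_i$ on one set, and modules, pairings and weighted limits are computed componentwise. Let $J=J_\Phi$ contain $\omega$, and let $J_i$ be defined by the $i$-th components of the weights in $\Phi$. Then $\psi\in JX$ iff $\psi_i\in J_iX_i$ for all $i$. In particular each $J_i$ contains $\omega$.

Let $(X,w)$ be a nonempty $J$-basis. Then $F_JX=\prod_iF_{J_i}X_i$, and each $(X_i,w_i)$ is $J_i$-determined by Lemmata \ref{lem:fine} and \ref{lem:arch}. So \eqref{eq:det} holds in every component, provided that no factor $F_{J_i}X_i$ is empty. If $w_i\neq\bot$, the factor is nonempty because $X_i$ is $J_i$-determined. If $w_i=\bot$, then $J_i$ contains the constant module $w_i(-,y)=\bot$, and so $\bot\in F_{J_i}X_i$.
\end{proof}

\begin{theorem}\label{thm:two}
For a hereditary class $J$ over $\two$ the following are equivalent:
\begin{enumerate}
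\item $J$ contains $\omega$, or every lower set in $J$ is finitely generated;
\item $J$ has enough open modules;
\item $\Cont(J)$ is self-dual.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:duality} and Lemma~\ref{lem:posets}, only (1)$\Rightarrow$(2) remains. If $J$ contains $\omega$, use Theorem~\ref{thm:arch}. In the other case write $\ll$ for $w$, and let $x\ll y$. The finitely generated lower set $\Downarrow y$ has a maximal element $k\geqslant x$. Interpolating between $k$ and $y$ gives $k\ll k$. So ${\uparrow}k$ is $J$-open, and $y\in{\uparrow}k\subseteq{\uparrow}x$.
\end{proof}

\section{Examples of the duality}

\subsection{Posets}
Let $\V=\two$, and let $\Idl$ be the class of ideals. Theorem~\ref{thm:arch} with $J=K=\Idl$ is Lawson duality. With $J=\Idl$ and $K=\All$ it is the classical duality between continuous dcpos, with all Scott-continuous maps, and completely distributive lattices \cite{law79,gierz}.

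Let $\kappa$ be an uncountable regular cardinal. The $\kappa$-directed lower sets form the class defined by meets of fewer than $\kappa$ elements. This class contains $\kappa$ but not $\omega$, so its category of continuous posets is not self-dual. The counterexample cannot be a complete lattice, because complete lattices that are continuous for this class are algebraic \cite{chen}.

\subsection{Metric spaces and t-norms}
The quantale $([0,\infty],+)$ has only trivial idempotents. So Theorem~\ref{thm:arch} extends the duality of \cite{aw11} from forward Cauchy ideals to every pair of hereditary classes containing $\omega$.

For every left-continuous t-norm, $[0,1]$ is a first countable value quantale, so $\Cont(\FSW)$ is self-dual. For a continuous t-norm, $\Cont(\Flat)$ is self-dual iff there is no idempotent in $(0,1)$, that is, iff the t-norm is Archimedean. The chain $\omega_1+1$ with minimum as tensor is a value quantale for which $\Cont(\FSW)$ is not self-dual.

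\subsection{Ultrametric spaces}\label{sec:ultra}
Ultrametric spaces are the categories enriched in $([0,\infty],\max)\cong([0,1],\min)$; we use the second form. The duality of \cite[\S4.3]{hw12} concerns flat modules. By Theorem~\ref{thm:idem} it does not extend to all flat-continuous spaces. By Theorem~\ref{thm:fsw}, forward Cauchy ideals do give a duality on all continuous spaces. That duality is not an instance of the theorem of \cite{hw12}:

\begin{proposition}
Over $([0,1],\min)$ the class $\FSW$ is not limit-defined.
\end{proposition}

\begin{proof}
Suppose that $\FSW=J_\Phi$, and fix $0<c<1$. Let $\phi\in\V^I$ be a weight in $\Phi$. Since $\FSW$ contains all directed posets, the limit operation $L=[\phi,-]$ preserves directed joins.

Put $\phi'=\bigvee\{\phi(i)\wedge\lambda i\mid\phi(i)>c\}\leqslant\phi$, and suppose that $\phi'\neq\phi$. Then $t_0=\sup\{\phi(i)\mid\phi'(i)<\phi(i)\}$ lies in $(0,c]$. The modules $\phi_t=\phi'\vee(t\wedge\phi)$, for $t<t_0$, have directed join $\phi$. For each such $t$ there is $i$ with $\phi_t(i)<\phi(i)\leqslant c$, so $L\phi_t\leqslant c$. This contradicts $L\phi=1$.

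Hence $\phi'=\phi$, so that $L\gamma=\bigwedge_{\phi(i)>c}(\phi(i)\to\gamma(i))$. Since $v\to(a\vee c)=(v\to a)\vee c$ for $v>c$, we get $L(\gamma\vee c)=L\gamma\vee c$.

Consider the module $\psi$ on the chain $\{0<1\}$ with $\psi(0)=1$ and $\psi(1)=c$. It satisfies $\pair\psi\alpha=(\alpha(0)\vee c)\wedge\alpha(1)$, so it lies in $J_\Phi$. But it violates \eqref{eq:fsw} for $x_1=x_2=1$ and $d=c$.
\end{proof}

\end{document}
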